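# The sharp matrix-weighted Fefferman–Stein inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $1<p,q<\infty$, the exact growth in $[W]_{A_p}$ of the $L^p(\ell^q)$ norm of the Christ–Goldberg maximal operator. This improves the bound of Kakaroumpas and Soler i Gibert for every $q<p$. The growth is the same as for scalar weights except when $\max\{2,q\}<p\le 2q$. In that range it is strictly faster, already for $2\times2$ weights, and at $p=2q$ the excess is exactly $(\log [W]_{A_p})^{1/p}$.

## 1. Introduction

Let $1<p,q<\infty$. A matrix weight $W$ is a locally integrable function on $\mathbb R^n$ whose values are positive definite $d\times d$ matrices. We write $\langle f\rangle_Q=|Q|^{-1}\int_Qf$, and $|\cdot|$ also denotes the Euclidean and operator norms. With suprema over axis-parallel cubes, set
$$
[W]_{A_p}=\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q|W(x)^{1/p}W(y)^{-1/p}|^{p'}dy\Big)^{p/p'}dx,
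$$
$$
M_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)^{1/p}f(y)|\,dy .
$$
The operator $M_W$ is the Christ–Goldberg maximal operator [CG, G]. Let $\mathcal N_{p,q}(W)$ be the best constant in
$$
\Big\|\Big(\sum_k(M_Wf_k)^q\Big)^{1/q}\Big\|_{L^p}\le \mathcal N_{p,q}(W)\,\Big\|\Big(\sum_k|W^{1/p}f_k|^q\Big)^{1/q}\Big\|_{L^p},
$$
and put
$$
\Phi_{p,q}(t)=\sup\{\mathcal N_{p,q}(W):[W]_{A_p}\le t\}.
$$
Implicit constants depend only on $n,d,p,q$.

### Previous results

For scalar weights, Cruz-Uribe, Martell and Pérez [CMP, Theorem 1.12] proved that the optimal power of $t$ is
$$
\max\Big\{\frac1q,\frac1{p-1}\Big\}. \tag{1.1}
$$
For matrix weights, Kakaroumpas and Soler i Gibert [KS, Theorem 1] proved
$$
\Phi_{p,q}(t)\lesssim t^{\max\{\frac1{q-1},\frac1{p-1}\}}. \tag{1.2}
$$
They used the single-function bound of Isralowitz and Moen [IM] and the extrapolation theorem of Bownik and Cruz-Uribe [BC]. Buckley's scalar power weights [B] give
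$$
\Phi_{p,q}(t)\gtrsim t^{1/(p-1)}, \tag{1.3}
$$
so (1.2) is sharp for $p\le q$. For $q<p$, (1.2) is, to our knowledge, the best upper bound in the literature, and the only lower bounds come from scalar weights.

Cen and Lu [CL] recently found the sharp exponent $1/(p-1)$ for the auxiliary operator in which $W(x)^{1/p}$ is replaced by a reducing matrix of $Q$. As they point out, that operator differs from $M_W$ even for scalar weights.

Another benchmark is the exponent
$$
\frac1{p-1}+\frac1q-\frac1p, \tag{1.4}
$$
which sparse domination yields for singular integrals ($q=1$, [CIM]) and for the dyadic square function ($q=2\le p$, [I]). For singular integrals it is sharp [DPTV, JQWX, BYY].

### New results

**Theorem A.** *Let $n\ge1$, $d\ge2$ and $1<p,q<\infty$. For all $t\ge2$,*
$$
\Phi_{p,q}(t)\approx
\begin{cases}
t^{\frac1{p-1}}, & p\le\max\{2,q\},\\[3pt]
t^{\frac1q+\frac1{p-1}\left(\frac2p-\frac1q\right)}, & \max\{2,q\}<p<2q,\\[3pt]
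t^{\frac1q}(\log t)^{\frac1p}, & p=2q,\\[3pt]
t^{\frac1q}, & p>2q.
\end{cases}
$$

The theorem is new for every $q<p$. Throughout that range its power of $t$ is strictly smaller than those in (1.2) and (1.4).

The exponent in the second line also equals $\frac1{p-1}+\frac{p-2}{p-1}(\frac1q-\frac1p)$. Hence the scalar bound, with exponent (1.1), fails for matrix weights exactly when $\max\{2,q\}<p\le2q$.

For example, when $q=2$ and $p=3,4,5$, the bound (1.2) is $t$ in each case. The true orders are $t^{7/12}$, $t^{1/2}(\log t)^{1/4}$ and $t^{1/2}$.

In Theorems B and C and in Sections 2–4 we assume $1<q<p<\infty$ and write
$$
r=\frac pq,\qquad H(L)=\sum_{1\le j\le L}j^{1-r}\quad(L\ge1).
$$
The last three cases of Theorem A correspond to the three possible behaviours of this sum.

Let $[v]_{A_\infty}=\sup_Q(\int_Qv)^{-1}\int_QM(v1_Q)$ be the Fujii–Wilson constant, where $M$ is the Hardy–Littlewood maximal operator. Put
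$$
\alpha(W)=\sup_{e\ne0}\big[|W^{1/p}e|^p\big]_{A_\infty},\qquad \beta(W)=\sup_{e\neq0}\big[|W^{-1/p}e|^{p'}\big]_{A_\infty}.
$$

**Theorem B.** *For all $n,d\ge1$ and every matrix $A_p$ weight $W$,*
$$
\mathcal N_{p,q}(W)\lesssim[W]_{A_p}^{1/p}\,\big(\alpha(W)+\beta(W)\big)^{\frac1q-\frac1p}\,H(\beta(W))^{1/p}.
$$

**Theorem C.** *Let $p\ge2$, $n\ge1$ and $d\ge2$. For every integer $L\ge2$ there is a matrix weight $W$, taking finitely many values, such that*
$$
[W]_{A_p}\lesssim L^{p-1},\qquad \mathcal N_{p,q}(W)\gtrsim L^{(p-1)/q}H(L)^{1/p}.
$$

As in Fefferman and Stein [FS], we obtain the upper bound by duality from a weighted $L^q$ inequality for one function. The use of reducing matrices with reverse Hölder inequalities goes back to [CG, G]. Our stopping cubes depend on the weight and the dual function but not on the $f_k$. The main new estimate is Lemma 2, which treats the supremum over many stopping cubes at once.

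For the lower bound we use a diagonal matrix times a unipotent one, a form also used by Bu, Yang and Yuan [BYY] for singular integrals. Here it is placed on a tree that encodes a renewal process.

## 2. A supremum of local maximal operators

In this section all cubes are dyadic subcubes of a fixed cube $Q_0$. All given functions are nonnegative, finite and measurable on $Q_0$. For a family $\mathcal P$ of cubes, let $M_{\mathcal P}f=\sup_{P\in\mathcal P}\langle f\rangle_P1_P$.

**Lemma 1.** *If $\langle a^p\rangle_P\le1$ and $\langle b^{p'}\rangle_P\le1$ for all $P\in\mathcal P$, then $\|aM_{\mathcal P}(b\phi)\|_p\le C_p\|\phi\|_p$.*

*Proof.* The operator $\psi\mapsto M_{\mathcal P}(b^{p'}\psi)$ maps $L^\infty(b^{p'}dx)$ to $L^\infty(a^pdx)$ with norm at most $1$. The set where it exceeds $\tau$ is a disjoint union of cubes $P\in\mathcal P$ satisfying
$$
\int_Pa^p\le|P|\le\tau^{-1}\int_P\psi\, b^{p'}.
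$$
So it also maps $L^1(b^{p'}dx)$ to $L^{1,\infty}(a^pdx)$ with norm at most $1$. Apply the Marcinkiewicz theorem and take $\psi=\phi\, b^{1-p'}1_{\{b>0\}}$, for which $\psi^pb^{p'}\le\phi^p$. ∎

**Lemma 2.** *Let $\gamma\in L^1(Q_0)$. For each $Q$ in a countable index set, let there be given a family of cubes $\mathcal C_Q$, functions $a_Q,b_Q$ and a number $\Gamma_Q>0$ such that*
$$
\langle a_Q^p\rangle_P\le1,\qquad\langle b_Q^{p'}\rangle_P\le1,\qquad\langle\gamma\rangle_P\le\Gamma_Q\qquad(P\in\mathcal C_Q).
$$
*Suppose that at each point at most $L$ of the functions $b_Q$ are nonzero. Then $Tf=\sup_Qa_QM_{\mathcal C_Q}(b_Qf)$ satisfies*
$$
\int(Tf)^q\gamma^{1/r'}\le C_{p,q}\,H(L)^{1/r}\int f^q\Big(\sum_Q\Gamma_Qb_Q^{p'}\Big)^{1/r'}.
$$

*Proof.* Write $\gamma(E)=\int_E\gamma$ and $v_Q=\Gamma_Qb_Q^{p'}$. For a family of functions $\phi=(\phi_Q)$, put
$$
\mathcal T\phi=\sup_Qa_QM_{\mathcal C_Q}(b_Q\phi_Q).
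$$

*Step 1: two distributional estimates.* We claim that for $\tau>0$,
$$
\gamma\{\mathcal T\phi>\tau\gamma^{1/p}\}\lesssim\tau^{-p}\int\sum_Q\phi_Q^p, \tag{2.1}
$$
$$
\gamma\{\mathcal T\phi>\tau\gamma^{1/p}\}\lesssim\tau^{-1}\int\Psi,\qquad\text{where }\Psi=\Big(\sum_Qv_Q^{p-1}\phi_Q^p\Big)^{1/p}. \tag{2.2}
$$
The left side is at most $\tau^{-p}\int(\mathcal T\phi)^p$. Bounding the supremum by the $\ell^p$ sum and using Lemma 1 gives (2.1).

For (2.2) we may assume $\Psi\in L^1$. Call a cube $P$ *bad* if $\int_P\Psi>\tau\gamma(P)$, and *good* otherwise. Summing over maximal bad cubes shows that their union $E$ has $\gamma(E)\le\tau^{-1}\int\Psi$. Outside $E$, only good cubes contribute to $\mathcal T\phi$.

Factor $b_Q\phi_Q=\tilde b_Q\tilde\phi_Q$, where
$$
\tilde b_Q=\Big(\frac{\Psi}{\tau\Gamma_Q}\Big)^{1/p'},\qquad\tilde\phi_Q=\Big(\frac{\tau v_Q}{\Psi}\Big)^{1/p'}\phi_Q .
$$
Where $\Psi=0$ we have $b_Q\phi_Q=0$, and we set $\tilde\phi_Q=0$. Every good $P\in\mathcal C_Q$ has $\langle\tilde b_Q^{p'}\rangle_P\le1$. Also $\sum_Q\tilde\phi_Q^p=\tau^{p-1}\Psi$. Lemma 1, applied to the good cubes of each $\mathcal C_Q$, gives
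$$
\tau^{-p}\int_{Q_0\setminus E}(\mathcal T\phi)^p\lesssim\tau^{-1}\int\Psi .
$$
This proves (2.2).

*Step 2: a truncation that depends on rank.* At each point $y$, list the nonzero numbers $v_Q(y)$ as $v_1^*(y)\ge v_2^*(y)\ge\cdots$. Break ties by a fixed enumeration of the index set, and continue the list by zeros. Say that $Q$ has *class* $l\ge0$ at $y$ if $v_Q(y)>0$ and its position in the list lies in $[2^l,2^{l+1})$. Set
$$
u_l(y)=\big(2^{-l}v^*_{2^l}(y)\big)^{1/p}.
$$
Sums over $l$ below run over the classes that occur at $y$. For these, $2^l\le L$ and $u_l(y)>0$.

Fix $\tau>0$. At points where $Q$ has class $l$, put
$$
\phi_Q^0=f1_{\{f\le\tau u_l\}},\qquad\phi_Q^1=f1_{\{f>\tau u_l\}}.
$$
Where $b_Q=0$, let both be zero. Then $Tf\le\mathcal T\phi^0+\mathcal T\phi^1$. Class $l$ has at most $2^l$ members, each with $v_Q\le v^*_{2^l}=2^lu_l^p$. Therefore
$$
\sum_Q(\phi_Q^0)^p\le f^p\sum_l2^l1_{\{f\le\tau u_l\}},\qquad
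\Big(\sum_Qv_Q^{p-1}(\phi_Q^1)^p\Big)^{1/p}\le f\sum_l2^lu_l^{p-1}1_{\{f>\tau u_l\}}.
$$
Apply (2.1) to $\phi^0$ and (2.2) to $\phi^1$. Since $1/r'=1-q/p$ and $1<q<p$,
$$
\begin{aligned}
\int(Tf)^q\gamma^{1/r'}&=q2^q\int_0^\infty\tau^{q-1}\gamma\{Tf>2\tau\gamma^{1/p}\}\,d\tau\\
&\lesssim\int_{\{f>0\}}\sum_l2^l\Big(f^p\int_{f/u_l}^\infty\tau^{q-p-1}d\tau+fu_l^{p-1}\int_0^{f/u_l}\tau^{q-2}d\tau\Big)\\
&=\Big(\frac1{p-q}+\frac1{q-1}\Big)\int f^q\sum_l2^lu_l^{p-q}.
\end{aligned}
$$

*Step 3: summing the classes.* By Hölder's inequality,
$$
\sum_l2^lu_l^{p-q}=\sum_l2^{l(1-2/r')}\big(2^lv_{2^l}^*\big)^{1/r'}\le\Big(\sum_{2^l\le L}2^{l(2-r)}\Big)^{1/r}\Big(\sum_{2^l\le L}2^lv^*_{2^l}\Big)^{1/r'}.
$$
Every nonincreasing sequence $c_j\ge0$ satisfies $\sum_{2^l\le L}2^lc_{2^l}\le2\sum_{j\le L}c_j$. Taking $c_j=j^{1-r}$ and $c_j=v_j^*$ bounds the right side by $2H(L)^{1/r}(\sum_Qv_Q)^{1/r'}$. ∎

## 3. The upper bound

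**Proposition 3.** *Let $N\ge L\ge1$ be integers, and let $K\ge0$ be measurable on $\mathbb R^n\times\mathbb R^n$. Suppose that for every cube $Q$ there are functions $a_Q,b_Q\ge0$, vanishing off $Q$, such that*
$$
K(x,y)\le a_Q(x)b_Q(y)\ \text{ on }Q\times Q,\qquad\langle a_Q^{p(1+1/N)}\rangle_Q\le1,\qquad\langle b_Q^{p'(1+1/L)}\rangle_Q\le1. \tag{3.1}
$$
*Then $\mathcal Mf(x)=\sup_{Q\ni x}\langle K(x,\cdot)|f|\rangle_Q$ satisfies*
$$
\Big\|\Big(\sum_k(\mathcal Mf_k)^q\Big)^{1/q}\Big\|_p\lesssim N^{\frac1q-\frac1p}H(L)^{\frac1p}\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p .
$$

*Proof.* Every cube lies in a cube of comparable size from one of $3^n$ fixed dyadic grids (see [LN]). So it suffices to treat one grid. By monotone convergence we may impose an upper bound on the side lengths. The largest cubes are then disjoint and can be treated separately. Thus we may assume that the supremum defining $\mathcal M$ runs over the dyadic subcubes of one cube $Q_0$.

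Assume $f_k\ge0$ and $g=(\sum_kf_k^q)^{1/q}\in L^p(Q_0)$. By duality in $L^r$, it suffices to prove
$$
\sum_k\int_{Q_0}(\mathcal Mf_k)^q\gamma^{1/r'}\lesssim N^{1/r'}H(L)^{1/r}\|g\|_p^q \tag{3.2}
$$
for every $\gamma>0$ with $\int_{Q_0}\gamma=1$.

Let $\Lambda=6\cdot2^n$, and define $\eta=\eta(n,r)>0$ by $\Lambda^{\eta/r'}=2^{1/(4r)}$. Put
$$
s=1+\eta/N,\qquad\zeta=\gamma^{1/s}.
$$

*Step 1: stopping cubes.* The stopping children of a cube $Q$ are the maximal dyadic cubes $P\subset Q$ for which at least one of the following inequalities fails:
$$
\langle a_Q^{p(1+1/N)}\rangle_P\le6,\qquad\langle b_Q^{p'(1+1/L)}\rangle_P\le6,\qquad\langle\zeta\rangle_P\le6\langle\zeta\rangle_Q. \tag{3.3}
$$
They are proper subcubes of $Q$, of total measure at most $|Q|/2$.

Let $\mathcal S_0=\{Q_0\}$, and let $\mathcal S_{m+1}$ consist of the stopping children of the cubes in $\mathcal S_m$. Put $\mathcal S=\bigcup_m\mathcal S_m$, and let $\Omega_m$ be the union of the cubes in $\mathcal S_m$. The depth $D(x)=\sup\{m:x\in\Omega_m\}$ is finite almost everywhere.

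For $Q\in\mathcal S$, let $\mathcal C_Q$ consist of the dyadic subcubes of $Q$ that lie in no stopping child of $Q$. These families partition the dyadic subcubes of $Q_0$. We have $Q\in\mathcal C_Q$, and (3.3) holds for all $P\in\mathcal C_Q$.

We record three estimates. First, let $Q\in\mathcal S_m$ and $P\in\mathcal C_Q$. A stopping child of $Q$ that meets $P$ is contained in $P$, so
$$
|P\cap\Omega_{m+l}|\le2^{1-l}|P|\qquad(l\ge0). \tag{3.4}
$$

Second, by maximality, the average of $\zeta$ grows by a factor of at most $\Lambda$ from a stopping cube to any of its stopping children. With Lebesgue differentiation this gives
$$
\zeta(x)\le\Lambda^{D(x)-m+1}\langle\zeta\rangle_Q\qquad\text{for a.e. }x\in Q\in\mathcal S_m. \tag{3.5}
$$

Third, the sets $Q\setminus\Omega_{m+1}$, for $Q\in\mathcal S_m$ and $m\ge0$, are disjoint and have measure at least $|Q|/2$. The dyadic maximal operator has norm at most $s'=1+N/\eta$ on $L^s$. Hence
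$$
\sum_{Q\in\mathcal S}\langle\zeta\rangle_Q^s|Q|\le2(s')^s\int\zeta^s\le2e\,(1+N/\eta)\lesssim N. \tag{3.6}
$$

*Step 2: decomposition by depth.* For $Q\in\mathcal S_m$ and integers $i,j\ge0$, put
$$
a_{Q,i}=a_Q1_{\{iN\le D-m<(i+1)N\}},\qquad b_{Q,j}=b_Q1_{\{jL\le D-m<(j+1)L\}}.
$$
Let $\rho_i=12\cdot2^{-i/2}$. For $P\in\mathcal C_Q$, Hölder's inequality, (3.3) and (3.4) give
$$
\langle a_{Q,i}^p\rangle_P\le6\,(2^{1-iN})^{1/(N+1)}\le\rho_i,\qquad\text{and likewise}\qquad\langle b_{Q,j}^{p'}\rangle_P\le\rho_j. \tag{3.7}
$$
By (3.1), for $f\ge0$ we have almost everywhere
$$
\mathcal Mf\le\sum_{i,j\ge0}T_{ij}f,\qquad T_{ij}f=\sup_{Q\in\mathcal S}a_{Q,i}M_{\mathcal C_Q}(b_{Q,j}f). \tag{3.8}
$$

*Step 3: blocks of $N$ generations.* Fix $i,j$. For $h\ge0$ let $\mathcal B_h=\bigcup_{hN\le m<(h+1)N}\mathcal S_m$. Define $T_{ijh}$ like $T_{ij}$, with the supremum restricted to $Q\in\mathcal B_h$.

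The function $T_{ijh}f$ vanishes outside $X_h=\{D<(h+i+2)N\}$. For $Q\in\mathcal B_h$, (3.5) shows that almost everywhere on $Q\cap X_h$,
$$
\gamma=\zeta^{\eta/N}\zeta\le\Lambda^{\eta(i+2)}\langle\zeta\rangle_Q^{\eta/N}\zeta.
$$
By (3.3), it follows that
$$
\langle\gamma1_{X_h}\rangle_P\le\Gamma_Q:=6\Lambda^{\eta(i+2)}\langle\zeta\rangle_Q^s\qquad(P\in\mathcal C_Q).
$$

At any point $y$, the cubes with $b_{Q,j}(y)\ne0$ belong to at most $L$ consecutive generations, with at most one cube in each. So Lemma 2 applies to the index set $\mathcal B_h$, the functions $\rho_i^{-1/p}a_{Q,i}$ and $\rho_j^{-1/p'}b_{Q,j}$, and the density $\gamma1_{X_h}$. It gives
$$
\int(T_{ijh}f)^q\gamma^{1/r'}\lesssim\rho_i^{1/r}\rho_j^{q/p'}H(L)^{1/r}\int f^qZ_h^{1/r'},\qquad Z_h=\rho_j^{-1}\sum_{Q\in\mathcal B_h}\Gamma_Qb_{Q,j}^{p'}.
$$

Since $L\le N$, at most two of the $Z_h$ are nonzero at any point. Thus $\sum_hZ_h^{1/r'}\le2Z^{1/r'}$, where $Z=\sum_hZ_h$. By (3.7) with $P=Q$, and by (3.6),
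$$
\int Z\le\sum_{Q\in\mathcal S}\Gamma_Q|Q|\lesssim\Lambda^{\eta i}N.
$$
The function $Z$ does not depend on $f$. Use $(T_{ij}f)^q\le\sum_h(T_{ijh}f)^q$ with $f=f_k$, sum over $k$, and apply Hölder's inequality. This gives
$$
\begin{aligned}
\sum_k\int(T_{ij}f_k)^q\gamma^{1/r'}&\lesssim\rho_i^{1/r}\rho_j^{q/p'}H(L)^{1/r}(\Lambda^{\eta i}N)^{1/r'}\|g\|_p^q\\
&\lesssim2^{-\frac i{4r}}\,2^{-\frac{jq}{2p'}}\,N^{1/r'}H(L)^{1/r}\|g\|_p^q,
\end{aligned}
$$
where the last step uses the choice of $\eta$. The $q$-th roots of these bounds are summable in $i,j$. So (3.8) and Minkowski's inequality in $L^q(\gamma^{1/r'}dx;\ell^q)$ prove (3.2). ∎

### Proof of Theorem B

Write $U=W^{1/p}$. We use two standard facts.

**Reducing matrices** [G, Proposition 1.2]. For each cube $Q$ there are positive definite matrices $V_Q,V_Q'$ such that, for all $e\in\mathbb C^d$,
$$
|V_Qe|\approx\langle|Ue|^p\rangle_Q^{1/p},\qquad|V_Q'e|\approx\langle|U^{-1}e|^{p'}\rangle_Q^{1/p'}.
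$$

**Sharp reverse Hölder inequality** [HPR, Theorem 2.3]. If $v$ is a scalar $A_\infty$ weight and $0<\varepsilon\le(2^{n+1}[v]_{A_\infty}-1)^{-1}$, then $\langle v^{1+\varepsilon}\rangle_Q\le2\langle v\rangle_Q^{1+\varepsilon}$ for every cube $Q$.

By summing over columns and taking adjoints, every constant matrix $A$ satisfies
$$
\langle|UA|^p\rangle_Q^{1/p}\approx|V_QA|,\qquad\langle|AU^{-1}|^{p'}\rangle_Q^{1/p'}\approx|AV_Q'|.
$$
Therefore $\langle|UV_Q^{-1}|^p\rangle_Q\lesssim1$ and
$$
\langle|V_QU^{-1}|^{p'}\rangle_Q^{1/p'}\approx|V_QV_Q'|\approx\langle|UV_Q'|^p\rangle_Q^{1/p}\lesssim[W]_{A_p}^{1/p}.
$$

Take $L=\lceil2^{n+1}\beta(W)\rceil$ and $N=\lceil2^{n+1}(\alpha(W)+\beta(W))\rceil$. Apply the reverse Hölder inequality to $|UV_Q^{-1}e|^p$ with $\varepsilon=1/N$ and to $|U^{-1}V_Qe|^{p'}$ with $\varepsilon=1/L$, for each standard basis vector $e$. It follows that, for a small constant $c=c(d,p)>0$, condition (3.1) holds with
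$$
a_Q=c\,|UV_Q^{-1}|1_Q,\qquad b_Q=c\,[W]_{A_p}^{-1/p}|V_QU^{-1}|1_Q,\qquad K(x,y)=c^2[W]_{A_p}^{-1/p}|U(x)U(y)^{-1}|.
$$
Now $M_Wf\le c^{-2}[W]_{A_p}^{1/p}\mathcal M(|Uf|)$. Since $\beta(W)\ge1$, we have $N\approx\alpha(W)+\beta(W)$ and $H(L)\approx H(\beta(W))$. Proposition 3 gives the theorem. ∎

## 4. The lower bound

We prove Theorem C, first for $n=1$ and $d=2$. Fix $p\ge2$ and an integer $L\ge2$, and put
$$
N=L^{p-1},\qquad H=H(L),\qquad R=\lceil N/H\rceil.
$$
Then $H\le L\le N$, $\;N\le RH\le2N$, and $L^{1/p'}=N^{1/p}$.

### 4.1. The construction

For $1\le j\le L$ let $S_j=j^{1-r}$, and let $S_{L+1}=0$. Define
$$
\pi_j=S_j-S_{j+1},\qquad\varepsilon_j=\pi_j/S_j\qquad(1\le j\le L).
$$
The $\pi_j$ sum to $1$. For $j<L$ we have $\pi_j\approx j^{-r}$ and $\varepsilon_j\approx1/j$, while $\varepsilon_L=1$. In particular $\sum_j\varepsilon_j^{p'}\lesssim1$ and
$$
1\le\varepsilon_j^{-1}\lesssim L\le N. \tag{4.1}
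$$
Choose $\lambda\in(0,1)$ and then $\kappa>0$, both depending only on $p,q$, such that
$$
\lambda\sum_j\varepsilon_j^{p'}\le\tfrac12,\qquad\kappa\le\min\{\tfrac15,2^{1-r}\},\qquad\kappa^p(1+\lambda^{1-p})\le\tfrac12. \tag{4.2}
$$

**Chains.** Let $F$ be a half-open interval carrying two positive numbers $\mu(F),\nu(F)$. The *chain with top $F$* is a sequence of half-open intervals $F=Q_1\supset Q_2\supset\dots\supset Q_L$. It comes with *exits* $A_j\subset Q_j$, $1\le j\le L$, which are also half-open intervals.

To construct them, divide $Q_j$ into five equal parts. Place $Q_{j+1}$ (if $j<L$) in the second part and $A_j$ in the fourth, with
$$
|Q_{j+1}|=\kappa|Q_j|,\qquad|A_j|=\kappa\varepsilon_j|Q_j|.
$$
Assign the numbers
$$
\mu(Q_j)=S_j\mu(F),\quad\nu(Q_j)=\nu(F),\qquad\mu(A_j)=\pi_j\mu(F),\quad\nu(A_j)=\lambda\varepsilon_j^{p'}\nu(F).
$$

**The tree.** Round $0$ consists of the chain with top $[0,1)$ and $\mu=\nu=1$ on that top. The exits of round $m$ are the tops of the chains of round $m+1$. We stop at round $R$, whose chains are given no exits.

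The intervals $Q_j$ of all these chains are the *nodes* of a finite tree. The children of $Q_j$ are $Q_{j+1}$ and $A_j$, when these exist. If $Q=Q_j$ has an exit, write $A(Q)=A_j$ and $\varepsilon_Q=\varepsilon_j$.

Let $E_Q$ be $Q$ with its children removed. These sets partition $[0,1)$, and $|E_Q|\ge\frac35|Q|$.

**The weight.** Put
$$
w_Q=\frac{\mu(Q)}{|Q|},\qquad\sigma_Q=\frac{\nu(Q)}{|Q|},\qquad\delta_Q=(\varepsilon_Qw_Q)^{-1/p}(L\sigma_Q)^{-1/p'}.
$$
Terms involving $\delta_Q$ or $A(Q)$ are omitted when $Q$ has no exit. Let $w=w_Q$ and $\sigma=\sigma_Q$ on $E_Q$, and let $w=\sigma=1$ outside $[0,1)$. Define
$$
\theta=\sum_Q\delta_Q1_{A(Q)},\qquad B=\begin{pmatrix}w^{1/p}&w^{1/p}\theta\\0&\sigma^{-1/p'}\end{pmatrix},\qquad W=(B^*B)^{p/2}.
$$
On $E_Q$, the functions $\theta$ and $B$ take constant values $\theta_Q$ and $B_Q$.

We have $|W^{1/p}e|=|Be|$ for all $e$. Hence $|W(x)^{1/p}W(y)^{-1/p}|$ is the norm of
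$$
B(x)B(y)^{-1}=\begin{pmatrix}(w(x)/w(y))^{1/p}&w(x)^{1/p}(\theta(x)-\theta(y))\sigma(y)^{1/p'}\\0&(\sigma(y)/\sigma(x))^{1/p'}\end{pmatrix}. \tag{4.3}
$$

### 4.2. The $A_p$ characteristic

**Lemma 4.** *For every node $Q$,*
$$
\langle w\rangle_Q\le3Nw_Q,\qquad\langle\sigma\rangle_Q\le2L\sigma_Q, \tag{4.4}
$$
$$
\big\langle\sigma^{1-p}+w|\theta-\theta_Q|^p\big\rangle_Q\lesssim\sigma_Q^{1-p},\qquad\big\langle w^{1-p'}+\sigma|\theta-\theta_Q|^{p'}\big\rangle_Q\lesssim w_Q^{1-p'}. \tag{4.5}
$$

*Proof.* We have $\int_Qw\le\sum_{P\subseteq Q}\mu(P)$, where the sum runs over nodes. The chain of $Q$ contributes at most $L\mu(Q)$. In each later round, the tops inside $Q$ have total $\mu$-mass $\mu(Q)$, because $\sum_{i\ge j}\pi_i=S_j$. A chain with top $F$ contributes $H\mu(F)$. Thus $\int_Qw\le(L+RH)\mu(Q)\le3N\mu(Q)$.

By (4.2), the tops inside $Q$ that come $m$ rounds later have total $\nu$-mass at most $2^{-m}\nu(Q)$. Hence $\int_Q\sigma\le L\nu(Q)\sum_{m\ge0}2^{-m}$. This proves (4.4).

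Let $\mathrm{ch}^m(Q)$ be the set of nodes $m$ steps below $Q$ in the tree. The quantity $|P|\sigma_P^{1-p}=|P|^p\nu(P)^{1-p}$ is multiplied by $\kappa^p$ on passing from $Q_j$ to $Q_{j+1}$, and by $\kappa^p\lambda^{1-p}$ on passing from $Q_j$ to $A_j$. In the same two steps, $w_P$ is multiplied by $S_{j+1}/(\kappa S_j)$ and by $1/\kappa$, both of which lie in $[1,1/\kappa]$. The children of a node occupy at most $2/5$ of it. So (4.2) gives
$$
\sum_{P\in\mathrm{ch}^m(Q)}|P|\sigma_P^{1-p}\le2^{-m}|Q|\sigma_Q^{1-p},\qquad\sum_{P\in\mathrm{ch}^m(Q)}|P|w_P^{1-p'}\le2^{-m}|Q|w_Q^{1-p'}. \tag{4.6}
$$
Summing over $m$ gives the required bounds for $\langle\sigma^{1-p}\rangle_Q$ and $\langle w^{1-p'}\rangle_Q$.

On $Q$ we have $\theta-\theta_Q=\sum_{m\ge0}\vartheta_m$, where
$$
\vartheta_m=\sum_{P\in\mathrm{ch}^m(Q)}\delta_P1_{A(P)}.
$$
The terms of $\vartheta_m$ have disjoint supports. By (4.4) for the node $A(P)$,
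$$
\delta_P^p\int_{A(P)}w\le3N\delta_P^p\,\varepsilon_Pw_P|P|=3|P|\sigma_P^{1-p},
$$
$$
\delta_P^{p'}\int_{A(P)}\sigma\le2L\delta_P^{p'}\lambda\varepsilon_P^{p'}\sigma_P|P|=2\lambda\varepsilon_P|P|w_P^{1-p'}.
$$
By (4.6), it follows that
$$
\int\vartheta_m^pw\le3\cdot2^{-m}|Q|\sigma_Q^{1-p},\qquad\int\vartheta_m^{p'}\sigma\le2\cdot2^{-m}|Q|w_Q^{1-p'}.
$$
Minkowski's inequality completes the proof of (4.5). ∎

**Lemma 5.** $[W]_{A_p}\lesssim N$.

*Proof.* For measurable $X,Y\subset\mathbb R$, put
$$
J(X,Y)=\Big(\int_X\Big(\int_Y|B(x)B(y)^{-1}|^{p'}dy\Big)^{p/p'}dx\Big)^{1/p}.
$$
This is monotone and subadditive in each set. We must show that $J(I,I)\lesssim N^{1/p}|I|$ for every bounded interval $I$.

*Nodes.* Use (4.3), the inequality $|\theta(x)-\theta(y)|\le|\theta(x)-\theta_Q|+|\theta(y)-\theta_Q|$, and Lemma 4. For every node $Q$,
$$
\begin{aligned}
\frac{J(Q,Q)}{|Q|}&\lesssim\langle w\rangle_Q^{1/p}\big\langle w^{1-p'}+\sigma|\theta-\theta_Q|^{p'}\big\rangle_Q^{1/p'}+\big\langle\sigma^{1-p}+w|\theta-\theta_Q|^p\big\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'}\\
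&\lesssim N^{1/p}+L^{1/p'}=2N^{1/p}.
\end{aligned} \tag{4.7}
$$

*A node and its parent.* Regard $\mathbb R$ as the parent of $[0,1)$, with $E_{\mathbb R}=\mathbb R\setminus[0,1)$, $w_{\mathbb R}=\sigma_{\mathbb R}=1$, $\theta_{\mathbb R}=0$ and $B_{\mathbb R}=\mathrm{Id}$. If $P$ is a child of $Q$, then
$$
\begin{gathered}
w_P\approx w_Q,\qquad\sigma_P\lesssim\sigma_Q,\qquad\sigma_P^{1-p}\lesssim N\sigma_Q^{1-p},\\
w_P|\theta_P-\theta_Q|^p\lesssim\sigma_Q^{1-p},\qquad L\sigma_P|\theta_P-\theta_Q|^{p'}\lesssim w_Q^{1-p'}.
\end{gathered} \tag{4.8}
$$
The first relation was shown in the proof of Lemma 4. If $P$ is not an exit, the others hold because $\sigma_P\approx\sigma_Q$ and $\theta_P=\theta_Q$. If $P=A(Q)$, then $\sigma_P\approx\varepsilon_Q^{p'-1}\sigma_Q$ and $\theta_P-\theta_Q=\delta_Q$. In that case
$$
\sigma_P^{1-p}\approx\varepsilon_Q^{-1}\sigma_Q^{1-p},\qquad w_P\delta_Q^p\approx(\varepsilon_QN)^{-1}\sigma_Q^{1-p},\qquad L\sigma_P\delta_Q^{p'}\approx w_Q^{1-p'},
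$$
and (4.8) follows from (4.1).

Combining (4.3), Lemma 4 for $P$, and (4.8), we obtain
$$
\begin{aligned}
\langle|BB_Q^{-1}|^p\rangle_P&\lesssim\frac{Nw_P}{w_Q}+\sigma_Q^{p-1}\big(\sigma_P^{1-p}+Nw_P|\theta_P-\theta_Q|^p\big)\lesssim N,\\
\langle|B_QB^{-1}|^{p'}\rangle_P&\lesssim\frac{L\sigma_P}{\sigma_Q}+w_Q^{p'-1}\big(w_P^{1-p'}+L\sigma_P|\theta_P-\theta_Q|^{p'}\big)\lesssim L.
\end{aligned} \tag{4.9}
$$
Since $|E_P|\ge\frac35|P|$, this also gives
$$
|B_PB_Q^{-1}|+|B_QB_P^{-1}|\lesssim N^{1/p}. \tag{4.10}
$$

*Arbitrary intervals.* Let $Q$ be the smallest node containing $I$, or $Q=\mathbb R$ if there is none. If $|I|\ge|Q|/5$, then (4.7) suffices. Otherwise $I$ meets at most one child of $Q$. If it meets none, then $B$ is constant on $I$ and $J(I,I)=|I|$.

So suppose that $I$ meets exactly one child $P$. Then $I_0=I\setminus P$ is a nonempty subset of $E_Q$. There are two cases.

If $|I|<|P|/5$, then $I\cap P$ lies in the first or last fifth of $P$, and hence in $E_P$. So $B$ takes only the values $B_P$ and $B_Q$ on $I$, and (4.10) suffices.

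If $|I|\ge|P|/5$, then (4.7) and (4.9) give
$$
\begin{aligned}
J(I,I)&\le J(I_0,I_0)+J(P,P)+J(P,I_0)+J(I_0,P)\\
&\lesssim|I|+N^{1/p}|P|+(N|P|)^{1/p}|I|^{1/p'}+|I|^{1/p}(L|P|)^{1/p'}\lesssim N^{1/p}|I|.
\end{aligned}
$$
This covers all intervals. ∎

### 4.3. The test functions

For a chain $Q_1,\dots,Q_L$ with top $F$, let $G_F=\bigcup_jE_{Q_j}$. The sets $G_F$ are pairwise disjoint, and $\theta=\theta_F$ on $G_F$. For each top $F$ of rounds $0,\dots,R-1$, define
$$
f_F=c_F\,\sigma1_{G_F}\begin{pmatrix}-\theta_F\\1\end{pmatrix},\qquad c_F=\Big(\frac{\mu(F)}{L\nu(F)}\Big)^{1/p}.
$$
Then $|W^{1/p}f_F|=|Bf_F|=c_F\sigma^{1/p}1_{G_F}$. Also $\int_{G_F}\sigma\le L\nu(F)$, and the tops of each round have total $\mu$-mass $1$. Hence
$$
\int\Big(\sum_F|W^{1/p}f_F|^q\Big)^{r}=\sum_Fc_F^p\int_{G_F}\sigma\le R. \tag{4.11}
$$

Let $j\le L/2$, and let $x$ lie in the exit $A_j$ of the chain with top $F$. All the $\delta_Q$ are positive, so $\theta(x)-\theta_F\ge\delta_{Q_j}$. For $y\in G_F$, the first coordinate of $B(x)f_F(y)$ is therefore at least $c_Fw(x)^{1/p}\delta_{Q_j}\sigma(y)$. Moreover,
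$$
\int_{Q_j\cap G_F}\sigma\ge\tfrac35(L-j+1)\nu(F)\ge\tfrac3{10}L\nu(F),\qquad\frac{\delta_{Q_j}}{|Q_j|}=(\pi_j\mu(F))^{-1/p}(L\nu(F))^{-1/p'}.
$$
Averaging over $Q_j$ gives
$$
M_Wf_F(x)\ge\tfrac3{10}\,\pi_j^{-1/p}w(x)^{1/p}\qquad(x\in A_j,\ j\le L/2). \tag{4.12}
$$

Put $\xi_j=\pi_j^{-1/r}$ for $j\le L/2$, and $\xi_j=0$ otherwise. Then
$$
\sum_j\pi_j\xi_j=\sum_{j\le L/2}\pi_j^{1/r'}\approx\sum_{j\le L/2}j^{1-r}\approx H. \tag{4.13}
$$

For $1\le m\le R$, the tops $F'$ of round $m$ correspond bijectively to the sequences $(j_1,\dots,j_m)\in\{1,\dots,L\}^m$ of exits leading to them. Under this correspondence $\mu(F')=\pi_{j_1}\cdots\pi_{j_m}$. Applying (4.12) to the $m$ earlier tops containing $F'$ gives
$$
\sum_F(M_Wf_F)^q\gtrsim w^{1/r}(\xi_{j_1}+\dots+\xi_{j_m})\quad\text{on }G_{F'}.
$$
Also $\int_{G_{F'}}w\ge\frac35H\mu(F')$. Sum over the disjoint sets $G_{F'}$, and use Jensen's inequality and (4.13):
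$$
\begin{aligned}
\int\Big(\sum_F(M_Wf_F)^q\Big)^r&\gtrsim H\sum_{m=1}^R\ \sum_{j_1,\dots,j_m}\pi_{j_1}\cdots\pi_{j_m}(\xi_{j_1}+\dots+\xi_{j_m})^r\\
&\gtrsim H\sum_{m=1}^R(mH)^r\gtrsim(RH)^{r+1}.
\end{aligned}
$$
Comparing with (4.11), we get
$$
\mathcal N_{p,q}(W)^p\gtrsim H(RH)^r\ge HN^{p/q}.
$$
Together with Lemma 5, this proves Theorem C for $n=1$ and $d=2$.

For general $n\ge1$ and $d\ge2$, write $x=(x_1,x')$ and use
$$
\widetilde W(x)=W(x_1)\oplus \mathrm{Id}_{d-2},\qquad\tilde f_F(x)=(f_F(x_1),0)\,1_{[0,1]^{n-1}}(x').
$$
Then $[\widetilde W]_{A_p}^{1/p}\le1+[W]_{A_p}^{1/p}$, and (4.11) is unchanged. Each $Q_j$ has length at most $1$, so every $x'\in[0,1]^{n-1}$ lies in a subcube of $[0,1]^{n-1}$ of side $|Q_j|$. Thus (4.12) holds on $A_j\times[0,1]^{n-1}$, and the same computation applies. ∎

## 5. Proof of Theorem A

For $p\le q$, the result follows from (1.2) and (1.3). Let $q<p$. For $L\ge1$,
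$$
H(L)^{1/p}\approx\begin{cases}L^{\frac2p-\frac1q},&p<2q,\\(1+\log L)^{1/p},&p=2q,\\1,&p>2q.\end{cases} \tag{5.1}
$$

**Upper bounds.** Suppose $[W]_{A_p}\le t$ and write $U=W^{1/p}$. For $e\ne0$, both ratios
$$
\frac{|U(x)e|}{|U(y)e|}\qquad\text{and}\qquad\frac{|U(y)^{-1}e|}{|U(x)^{-1}e|}
$$
are at most $|U(x)U(y)^{-1}|$. Inserting them in the definition of $[W]_{A_p}$ gives
$$
\big[|Ue|^p\big]_{A_p}\le t,\qquad\big[|U^{-1}e|^{p'}\big]_{A_{p'}}\le t^{1/(p-1)}.
$$
Scalar weights satisfy $[v]_{A_\infty}\le C_{n,s}[v]_{A_s}$ for $1<s<\infty$ (see [HP]). Hence $\alpha(W)\lesssim t$ and $\beta(W)\lesssim t^{1/(p-1)}$.

If $p\le2$, then $p<2q$ and $\alpha(W)+\beta(W)\lesssim t^{1/(p-1)}$. Theorem B and (5.1) give the exponent
$$
\frac1p+\frac1{p-1}\Big(\frac1q-\frac1p\Big)+\frac1{p-1}\Big(\frac2p-\frac1q\Big)=\frac1{p-1}.
$$
If $p>2$, then $\alpha(W)+\beta(W)\lesssim t$, and Theorem B gives
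$$
\Phi_{p,q}(t)\lesssim t^{1/q}H\big(t^{1/(p-1)}\big)^{1/p}. \tag{5.2}
$$

**Lower bounds.** For $p\le2$, use (1.3). For $p>2$ and large $t$, apply Theorem C with $L=\lfloor c\,t^{1/(p-1)}\rfloor$, where $c>0$ is small enough that $[W]_{A_p}\le t$. This gives the reverse of (5.2). For bounded $t$, the identity weight gives $\Phi_{p,q}(t)\ge1$, which suffices.

Substituting (5.1) into the two-sided form of (5.2) yields the last three cases of Theorem A. ∎
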